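\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\mathbf s}
\newcommand{\br}{\mathbf r}
\newcommand{\bp}{\mathbf p}
\newcommand{\bS}{\mathbf S}
\newcommand{\bA}{\mathbf A}
\newcommand{\bU}{\mathbf U}
\newcommand{\PP}{\mathbb P}
\newcommand{\pop}{\mathfrak P}
\newcommand{\ov}{\overline}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Bases for local Weyl modules in types $B$ and $D$}
\author{Claude}
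\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\begin{abstract}
We construct explicit Poincar\'e--Birkhoff--Witt type bases, indexed by partition overlaid patterns, for all local Weyl modules of the orthogonal current algebras. With the known results in types $A$ and $C$, this provides such bases in every classical type. The branching argument of types $A$ and $C$ fails in the orthogonal case. We replace it by reduction modulo $2$, where the special isogeny relates orthogonal modules to symplectic patterns.
\end{abstract}
\maketitle

\section{Introduction}

The local Weyl modules $W(\lambda)$ of Chari and Pressley \cite{CP} are the universal finite-dimensional graded highest weight modules for the current algebra $\mathfrak a[t]$ of a complex simple Lie algebra $\mathfrak a$. Their dimensions and graded characters are known in all types \cite{FL,N,LNSSS}. They can also be studied through global bases \cite{BN} and through filtrations indexed by alcove paths \cite{FM}. These results do not say explicitly which Poincar\'e--Birkhoff--Witt (PBW) monomials, applied to the generator, form a basis.

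In type $A$ that question was answered in \cite{CP} and by Chari and Loktev \cite{CL}. Raghavan, Ravinder and Viswanath \cite{RRV} described the answer by \emph{partition overlaid patterns} (POPs): a Gelfand--Tsetlin pattern says how often each root vector occurs, and a partition attached to each root gives the powers of $t$. Ravinder \cite{R} asked whether patterns can be overlaid in this way in the other classical types, and showed that they can in type $C$.

In this paper we settle the remaining classical types. We define POPs of types $B$ and $D$, and prove that their monomials form a basis of $W(\lambda)$ for every dominant integral weight $\lambda$ of $\so_{2n+1}$ or $\so_{2n+2}$ (Theorem~\ref{main}). In type $B$ the theorem also covers all truncations of $W(\lambda)$ at the short simple root, down to the level one Demazure module when $\lambda$ has integer coordinates. The basis in type $B$ consists of weight vectors. The basis in type $D$ is adapted to $\so_{2n+1}\subset\so_{2n+2}$, and consists of weight vectors for the subalgebra only.

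The proofs in \cite{CL,R} filter $W(\lambda)$ by local Weyl modules of the same type and smaller rank. In the orthogonal case such a filtration need not exist (Remark~\ref{nogo}), and the fundamental local Weyl modules are in general reducible. We therefore leave the orthogonal series. After one branching step from type $D$ to type $B$, we reduce modulo $2$. There the short root vectors generate an ideal and act through an exterior or Clifford algebra, while their divided squares behave like the long root vectors of $\mathfrak{sp}_{2n}$, in the variable $t^2$. What remains is a symplectic branching problem, which we solve using a regular sequence. The answer requires a new kind of overlay, which is not cut out by a rectangle. The resulting monomials are then lifted to characteristic zero.

As applications we obtain a branching rule from $\so_{2n+2}[t]$ to $\so_{2n+1}[t]$ (Corollary~\ref{branch}), a fermionic character formula (Corollary~\ref{char}), and monomial bases of irreducible modules (Corollary~\ref{irr}). In type $B$ and for integer weights, the last are indexed by Sundaram's orthogonal tableaux \cite{Su}. Other monomial bases of the irreducible orthogonal modules are given in \cite{Go,Ma}.

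The special isogeny is classical; see \cite{St}. Kumar and Stembridge \cite{KS} used it to compare tensor product multiplicities of types $B$ and $C$ in characteristic zero. The ideals in \S\ref{sym} are modelled on the relations in the cohomology of isotropic Grassmannians \cite{BKT}. The analogue of Corollary~\ref{branch} for $\so_3\subset\so_4$ is due to Setia and Khandai \cite{SK}.

\section{Notation and Preliminaries}

We write $\mathbb N$ for the non-negative integers and $\mathbb F$ for the field with two elements. For an augmented algebra $\bU$, the augmentation ideal is $\bU_+$.

\subsection{}
Fix $n\ge2$. Let $\tg=\so_{2n+2}$, and let $\g=\g_n=\so_{2n+1}$ be the fixed points of its diagram automorphism. The positive roots of $\tg$ are $\eps_i\pm\eps_j$ for $1\le i<j\le n+1$. Those of $\g$ are $\eps_i\pm\eps_j$ for $1\le i<j\le n$, and $\eps_i$ for $1\le i\le n$. Let $\g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be the triangular decomposition, and let $\eps_i^\vee\in\mathfrak h$ be the basis dual to the $\eps_i$. The coroot of $\eps_i$ is $2\eps_i^\vee$. The subalgebra $\g_{n-1}\subset\g$ is generated by the root spaces whose roots do not involve $\eps_n$.

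Fix a Chevalley basis $\{x_\alpha\}$ of $\g$, and put
\[
x_{i,j}=x_{-(\eps_i-\eps_j)},\qquad x_{i,\ov j}=x_{-(\eps_i+\eps_j)}\quad(i<j\le n),\qquad x_i=x_{-\eps_i}.
\]
In $\tg$ we have $x_i=z_i+\ov z_i$, where $z_i$ and $\ov z_i$ are root vectors for $-(\eps_i-\eps_{n+1})$ and $-(\eps_i+\eps_{n+1})$. The negative nilpotent subalgebra of $\tg$ is the direct sum of $\mathfrak n^-$ and the span of $z_1,\dots,z_n$.

A dominant integral weight of $\g$ is a sequence $\lambda_1\ge\dots\ge\lambda_n\ge0$, and one of $\tg$ is a sequence $\lambda_1\ge\dots\ge\lambda_n\ge|\lambda_{n+1}|$. The entries lie all in $\mathbb Z$ or all in $\frac12+\mathbb Z$. The diagram automorphism changes the sign of $\lambda_{n+1}$ and exchanges $z_i$ with $\ov z_i$. We therefore assume throughout that $\lambda_{n+1}\ge0$.

\subsection{}
For either algebra, $W(\lambda)$ is the module for the current algebra generated by a vector $w_\lambda$ of weight $\lambda$ and degree $0$, with the following relations. The generator is killed by $x_\alpha\otimes t^s$ for $\alpha>0$ and $s\ge0$, by $h\otimes t^s$ for $h$ in the Cartan subalgebra and $s>0$, and by $x_{-\alpha}^{\lambda(\alpha^\vee)+1}$ for $\alpha$ simple. This module is graded and finite-dimensional \cite{CP}.

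For $\tg$, the dimension of $W(\lambda)$ is multiplicative in $\lambda$ \cite{FL}. The two spin weights give dimension $2^n$, and $W(\varpi_k)\cong\bigoplus_{j\ge0}\bigwedge^{k-2j}\mathbb C^{2n+2}$ as a $\tg$-module for $k<n$ \cite{C,CM}. Hence we have the following.

\begin{theorem}[\cite{C,CM,FL}]\label{dimD}
For a dominant integral weight $\lambda$ of $\tg$,
\[
\dim W(\lambda)=2^{2n\lambda_n}\prod_{k=1}^{n-1}\Big(\sum_{j\ge0}\binom{2n+2}{k-2j}\Big)^{\lambda_k-\lambda_{k+1}}.
\]
\end{theorem}

Only the inequality $\ge$, which comes from fusion products, will be used.

\subsection{}
Let $\lambda$ be a dominant integral weight of $\g$, and let $N$ be an integer with $\lambda_n\le N\le2\lambda_n$. We call $(\lambda,N)$ a \emph{bounding pair}, and set
\[
W(\lambda,N)=W(\lambda)\big/\bU(\g[t])(x_n\otimes t^N)w_\lambda .
\]
Applying $\mathfrak h\otimes t$ shows that $(x_n\otimes t^s)w_\lambda=0$ in $W(\lambda,N)$ for all $s\ge N$. We have $W(\lambda,2\lambda_n)=W(\lambda)$; see Lemma~\ref{garland}(2). For a graded module, $\ch_q$ denotes the character in which $q$ records the degree and $e^\mu$ the $\mathfrak h$-weight.

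\section{The main result}

\subsection{}
We begin with the combinatorial data.

\subsubsection{Overlays}
A \emph{partition with $\ell$ parts} is a sequence $\bs=(s_1\le\dots\le s_\ell)$ in $\mathbb N$, and $|\bs|$ is its sum. Its \emph{word} is the infinite sequence of $0$'s and $1$'s, with places numbered from $0$, whose $1$'s are at the places $s_k+k-1$.

For $a,b\in\mathbb N$, let $\bS(\ell;a,b)$ be the set of partitions with $\ell$ parts whose word consists of
\begin{itemize}
\item $a$ arbitrary letters, followed by
\item $b$ blocks, each equal to $1$, $01$ or $00$, followed by
\item $0$'s only.
\end{itemize}
This set is non-empty exactly when $\ell\le a+b$. The set $\bS(\ell;a):=\bS(\ell;a,0)$ consists of the partitions in an $\ell\times(a-\ell)$ rectangle. The decomposition into blocks is unique, so
\begin{equation}\label{gf}
\sum_\ell|\bS(\ell;a,b)|\,u^\ell=(1+u)^a(1+2u)^b.
\end{equation}
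The number $|\bs|$ counts the pairs formed by a $0$ and a later $1$ in the word. Sorting by the number $j$ of blocks that contain a $1$ gives
\begin{equation}\label{qgf}
\qb{a,b}{\ell}_q:=\sum_{\bs\in\bS(\ell;a,b)}q^{|\bs|}
=\sum_j q^{j(a-\ell+j)}\qb{a}{\ell-j}_q\qb{b}{j}_{q^2}\prod_{i=1}^j(1+q^i).
\end{equation}

For a root vector $x$, put
\[
x(\bs)=\prod_{k=1}^\ell x\otimes t^{s_k},\qquad
x\langle\bs\rangle_\sigma=\prod_{k=1}^\ell x\otimes t^{\sigma+s_k+k-1}\quad(\sigma\in\{0,1\}).
\]

\subsubsection{Symplectic POPs}
Let $\kappa_1\ge\dots\ge\kappa_n\ge0$ be integers. A \emph{symplectic pattern} bounded by $\kappa$ consists of integer rows $\kappa^n=\kappa,\eta^n,\kappa^{n-1},\dots,\kappa^1,\eta^1$, where $\kappa^j$ and $\eta^j$ have $j$ entries and
\[
\kappa^j_i\ge\eta^j_i\ge\kappa^j_{i+1}\quad(i\le j),\qquad
\eta^j_i\ge\kappa^{j-1}_i\ge\eta^j_{i+1}\quad(i<j),\qquad \kappa^j_{j+1}:=0.
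\]
Put $\ell_{i,\ov j}=\kappa^j_i-\eta^j_i$ and $\ell_{i,j}=\eta^j_i-\kappa^{j-1}_i$. A \emph{symplectic POP} $\mathfrak Q$ is such a pattern together with partitions
\begin{align*}
\bs_{i,\ov j}&\in\bS(\ell_{i,\ov j};\ \kappa^j_i-\kappa^j_{i+1})&&(1\le i\le j\le n),\\
\bs_{i,j}&\in\bS(\ell_{i,j};\ \eta^j_i-\eta^j_{i+1})&&(1\le i\le j-2\le n-2),\\
\bs_{j-1,j}&\in\bS(\ell_{j-1,j};\ \eta^j_{j-1}-\kappa^j_j,\ \kappa^j_j-\eta^j_j)&&(2\le j\le n).
\end{align*}
The patterns are those of \cite{R}, but the last family of overlays is different. Define
\[
v_{\mathfrak Q}=\mathbf x_1\mathbf x_2\cdots\mathbf x_n,\qquad
\mathbf x_j=\prod_{i<j}x_{i,j}(\bs_{i,j})\ \prod_{i<j}x_{i,\ov j}(\bs_{i,\ov j})\ \ x_j(\bs_{j,\ov j})^2 .
\]

\subsubsection{POPs of type $B$}
Let $(\lambda,N)$ be a bounding pair. Put $\sigma=0$ if the $\lambda_i$ are integers and $\sigma=1$ otherwise, and let $\lambda^\circ_i=\lambda_i-\sigma/2$. An element $\pop$ of the set $\PP_B(\lambda,N)$ consists of
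\begin{enumerate}
\item integers $\kappa_1\ge\dots\ge\kappa_n\ge0$ such that all $d_i:=\lambda_i^\circ-\kappa_i$ are non-negative;
\item partitions $\br_i\in\bS(d_i;\lambda_i^\circ-\kappa_{i+1})$ for $i<n$, and $\br_n\in\bS(d_n;2\lambda_n-N,N-\lceil\lambda_n\rceil)$;
\item a subset $I\subset\{1,\dots,n\}$, which must be empty if $\sigma=0$;
\item a symplectic POP $\mathfrak Q$ bounded by $\kappa$.
\end{enumerate}
Its monomial is
\[
v_\pop=v_{\mathfrak Q}\ \prod_{i\in I}x_i\ \ x_1\langle\br_1\rangle_\sigma\cdots x_n\langle\br_n\rangle_\sigma ,
\]
where the product over $I$ is taken in increasing order.

\subsubsection{POPs of type $D$}
Let $\lambda$ be a dominant integral weight of $\tg$. An element $\pop$ of the set $\PP_D(\lambda)$ consists of
\begin{enumerate}
\item a row $\mu=(\mu_1,\dots,\mu_n)$ with $\lambda_i\ge\mu_i\ge\lambda_{i+1}$ and $\lambda_i-\mu_i\in\mathbb Z$;
\item partitions $\bp_i\in\bS(\lambda_i-\mu_i;\lambda_i-\lambda_{i+1})$ for $1\le i\le n$;
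\item an element $\pop'\in\PP_B(\mu,\mu_n+\lambda_{n+1})$.
\end{enumerate}
Its monomial is $v_\pop=v_{\pop'}\,z(\bp)$, where $z(\bp)=z_1(\bp_1)\cdots z_n(\bp_n)$.

In both types the $v_\pop$ belong to a PBW basis: the power of $x_i\otimes t^s$ is split into its even part and a remainder $0$ or $1$, and these occupy two fixed places in the order.

\subsection{}
We can now state the main result.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item For every bounding pair $(\lambda,N)$, the vectors $v_\pop w_\lambda$ with $\pop\in\PP_B(\lambda,N)$ form a basis of $W(\lambda,N)$. In particular, $\PP_B(\lambda,2\lambda_n)$ indexes a basis of the local Weyl module $W(\lambda)$ of $\so_{2n+1}[t]$.
\item For every dominant integral weight $\lambda$ of $\so_{2n+2}$, the vectors $v_\pop w_\lambda$ with $\pop\in\PP_D(\lambda)$ form a basis of the local Weyl module $W(\lambda)$ of $\so_{2n+2}[t]$.
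\end{enumerate}
\end{theorem}

The proof is given in \S\ref{deduce}. We first count the POPs and record some consequences. Put
\[
T_k=\sum_{j=0}^k\binom{2n}{j}=\sum_{j\ge0}\binom{2n+1}{k-2j}.
\]

\begin{proposition}\label{count}
We have
\[
|\PP_B(\lambda,N)|=2^{2n(N-\lambda_n)}\,T_n^{2\lambda_n-N}\prod_{k=1}^{n-1}T_k^{\lambda_k-\lambda_{k+1}},
\]
and $|\PP_D(\lambda)|$ equals the number in Theorem~\ref{dimD}.
\end{proposition}

\begin{proof}
All the sums below are evaluated by \eqref{gf}. We first show that there are $\prod_{k=1}^n\binom{2n}{k}^{\kappa_k-\kappa_{k+1}}$ symplectic POPs bounded by $\kappa$. For $n=1$ this is clear. For $n>1$, put $c_k=\binom{2n-2}{k}$ and $c'_k=c_k+c_{k-1}$, and fix $\eta=\eta^n$. By induction, summing over $\kappa^{n-1}$ and the $\bs_{i,n}$ gives
\[
\prod_{k=1}^{n-2}(c'_k)^{\eta_k-\eta_{k+1}}\cdot(c'_{n-1})^{\eta_{n-1}-\kappa_n}\,(c_{n-1}+2c_{n-2})^{\kappa_n-\eta_n}\,c_{n-1}^{\eta_n}.
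\]
Summing over $\eta$ and the $\bs_{i,\ov n}$ gives $\prod_{k<n}(c'_k+c'_{k-1})^{\kappa_k-\kappa_{k+1}}(2c'_{n-1})^{\kappa_n}$, as claimed.

In type $B$, sum successively over $(d_1,\br_1),\dots,(d_n,\br_n)$. Step $k<n$ produces the factor $T_k^{\lambda_k-\lambda_{k+1}+d_{k+1}}$, since $T_k=\binom{2n}{k}+T_{k-1}$. The last step produces
\[
T_n^{2\lambda_n-N}\Big(\binom{2n}{n}+2T_{n-1}\Big)^{N-\lceil\lambda_n\rceil}=T_n^{2\lambda_n-N}\,2^{2n(N-\lceil\lambda_n\rceil)}.
\]
There are $2^{n\sigma}$ choices of $I$, and the first formula follows.

In type $D$, summing over $\mu$ and $\bp$ gives $2^{2n\lambda_{n+1}}\prod_{k=1}^n(T_k+T_{k-1})^{\lambda_k-\lambda_{k+1}}$. Finally, $T_k+T_{k-1}=\sum_j\binom{2n+2}{k-2j}$, which equals $2^{2n}$ for $k=n$.
\end{proof}

Let $\Phi_\kappa$ be the sum, over all symplectic patterns bounded by $\kappa$, of
\begin{multline*}
e^{\kappa-\sum_{i<j}\ell_{i,j}(\eps_i-\eps_j)-\sum_{i\le j}\ell_{i,\ov j}(\eps_i+\eps_j)}
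\prod_{j=1}^n\qb{\kappa^j_j}{\ell_{j,\ov j}}_{q^2}\ \prod_{i<j}\qb{\kappa^j_i-\kappa^j_{i+1}}{\ell_{i,\ov j}}_q\\
\times\prod_{i\le j-2}\qb{\eta^j_i-\eta^j_{i+1}}{\ell_{i,j}}_q\ \prod_{j=2}^n\qb{\eta^j_{j-1}-\kappa^j_j,\ \kappa^j_j-\eta^j_j}{\ell_{j-1,j}}_q .
\end{multline*}
Reading off the weights and degrees of the monomials gives the next two corollaries.

\begin{corollary}\label{char}
With the sum taken over $\kappa$ as in the definition of $\PP_B(\lambda,N)$,
\begin{multline*}
\ch_qW(\lambda,N)=\prod_{i=1}^n(e^{\eps_i/2}+e^{-\eps_i/2})^\sigma\\
\times\sum_\kappa q^{\sum_i\left(\binom{d_i}2+\sigma d_i\right)}
\qb{2\lambda_n-N,\ N-\lceil\lambda_n\rceil}{d_n}_q\ \prod_{i<n}\qb{\lambda_i^\circ-\kappa_{i+1}}{d_i}_q\ \Phi_\kappa .
\end{multline*}
\end{corollary}

\begin{corollary}\label{irr}
In both types, the monomials $v_\pop$ of degree zero give a basis of the irreducible module $V(\lambda)$. In type $B$ with $\sigma=0$, they are indexed by the symplectic patterns bounded by some $\kappa$ with all $\lambda_i-\kappa_i\in\{0,1\}$. In type $B$ with $\sigma=1$, they are indexed by pairs consisting of a subset $I$ and a symplectic pattern bounded by $\lambda^\circ$.
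\end{corollary}

\begin{remark}
For $\so_5$ and $\lambda=(2,1)$, the basis has graded cardinality $35+29q+15q^2+q^3$. For $\so_6$ and $\lambda=(2,2,0)$, it has graded cardinality $84+105q+51q^2+15q^3+q^4$. These agree with the formulas of \cite{R} for $\mathfrak{sp}_4$ and of \cite{CL} for $\mathfrak{sl}_4$.

For integer $\lambda$, the level one Demazure module of highest weight $\lambda$ is a quotient of $W(\lambda,\lambda_n)$ and has dimension $\prod_kT_k^{\lambda_k-\lambda_{k+1}}$, where $\lambda_{n+1}=0$ \cite{FL,CM}. It therefore equals $W(\lambda,\lambda_n)$, and Theorem~\ref{main} gives a basis of it.
\end{remark}

\subsection{}
Theorem~\ref{main} rests on two spanning statements, which are proved in \S\ref{proofs}.

\begin{proposition}\label{key}
\leavevmode
\begin{enumerate}
\item Let $\lambda$ be a dominant integral weight of $\tg$. Then $W(\lambda)$ has a filtration by graded $\g[t]$-submodules, indexed by the pairs $(\mu,\bp)$ in the definition of $\PP_D(\lambda)$, with the following property. The quotient indexed by $(\mu,\bp)$ is an image of $W(\mu,\mu_n+\lambda_{n+1})$, under a map sending $w_\mu$ to the class of $z(\bp)w_\lambda$.
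\item For every bounding pair $(\lambda,N)$, the vectors $v_\pop w_\lambda$ with $\pop\in\PP_B(\lambda,N)$ span $W(\lambda,N)$.
\end{enumerate}
\end{proposition}

\subsection{}\label{deduce}
\emph{Proof of Theorem~\ref{main} from Proposition~\ref{key}.}
Let $\lambda$ be a dominant integral weight of $\tg$. The proposition shows that the vectors $v_\pop w_\lambda$ with $\pop\in\PP_D(\lambda)$ span $W(\lambda)$, and that
\[
\dim W(\lambda)\le\sum_{(\mu,\bp)}\dim W(\mu,\mu_n+\lambda_{n+1})\le\sum_{(\mu,\bp)}|\PP_B(\mu,\mu_n+\lambda_{n+1})|=|\PP_D(\lambda)|.
\]
By Theorem~\ref{dimD} and Proposition~\ref{count}, equality holds throughout. This proves part (2), and also part (1) for each bounding pair that occurs in the sum. Every bounding pair $(\mu,N)$ occurs, namely for $\lambda=(\mu_1,\dots,\mu_n,N-\mu_n)$. \qed

\subsection{}
The same equalities show that the maps in Proposition~\ref{key}(1) are isomorphisms.

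\begin{corollary}\label{branch}
The local Weyl module $W(\lambda)$ of $\so_{2n+2}[t]$ has a filtration by $\so_{2n+1}[t]$-modules whose quotients are the modules $W(\mu,\mu_n+\lambda_{n+1})$, with graded multiplicities
\[
\prod_{i=1}^n\qb{\lambda_i-\lambda_{i+1}}{\lambda_i-\mu_i}_q .
\]
\end{corollary}

\begin{remark}\label{nogo}
There is in general no graded filtration by local Weyl modules for $\so_{2n}[t]\subset\so_{2n+2}[t]$. For $\so_6$, the module $W(1,1,0)$ is the adjoint module in degree $0$ plus a line in degree $1$. Its degree zero part has the two maximal $\so_4$-weights $(1,1)$ and $(1,-1)$. Each of the two corresponding local Weyl modules of $\so_4[t]$ would contribute a line in degree $1$.
\end{remark}

\section{Proof of Proposition~\ref{key}}\label{proofs}

\subsection{}\label{sym}
Let $\bA_\ell$ be the ring of symmetric polynomials in $\ell$ variables over a field. We write $e_j$ and $h_j$ for the elementary and complete symmetric polynomials, and put $H(u)=\sum_jh_ju^j$. The monomial symmetric polynomial and the Schur polynomial of $\bs$ are $m_\bs$ and $\chi_\bs$. Define ideals of $\bA_\ell$ by
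\[
J(\ell;a,b)=(h_j: j>a+2b-\ell)+(h_j^2:j>a+b-\ell),\qquad J(\ell;a)=J(\ell;a,0).
\]
Since $h_0=1$, this is the unit ideal when $\ell>a+b$.

\begin{lemma}\label{overlay}
Suppose that $b=0$ or that the characteristic is $2$. Then $\bA_\ell/J(\ell;a,b)$ is spanned by the $m_\bs$ with $\bs\in\bS(\ell;a,b)$. The same holds for the $\chi_\bs$.
\end{lemma}

\begin{proof}
Let $\varphi_\bs$ stand for either $m_\bs$ or $\chi_\bs$. Multiplying $\varphi_\bs$ by $e_\ell$ adds $1$ to every part, which puts a $0$ in front of the word. The projection $\bA_\ell\to\bA_\ell/(e_\ell)=\bA_{\ell-1}$ preserves the $h_j$. It sends $\varphi_{(0,\bs)}$ to $\varphi_\bs$, which removes an initial $1$ from the word.

We use induction on $a+b$, and may assume $1\le\ell\le a+b$. Put $J=J(\ell;a,b)$, $c=a+2b-\ell$ and $k=a+b-\ell$. We have
\begin{equation}\label{newton}
e_\ell h_j\in(h_i:i>j)\qquad(j\ge0),
\end{equation}
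because $\sum_i(-1)^ie_ih_{j+\ell-i}=0$. In characteristic $2$ we also have
\begin{equation}\label{square}
H(u)=\Big(\sum_ie_iu^i\Big)\Big(\sum_jh_j^2u^{2j}\Big).
\end{equation}

Suppose $a>0$. Modulo $e_\ell$, the ideal $J$ becomes $J(\ell-1;a-1,b)$. We claim that $e_\ell J(\ell;a-1,b)\subset J$. Only $e_\ell h_c$ and $e_\ell h_k^2$ need checking. The first lies in $J$ by \eqref{newton}, and then so does the second if $b=0$. If $b>0$, then \eqref{square} gives
\[
e_\ell h_k^2=h_{2k+\ell}+\sum_{i\ge1}e_{\ell-2i}h_{k+i}^2,
\]
which lies in $J$ because $2k+\ell=c+a>c$. The induction hypothesis now applies to both steps of the filtration $\bA_\ell\supset e_\ell\bA_\ell$. They give the words that begin with $1$ and with $0$, respectively.

Suppose $a=0$, so that $b>0$. By \eqref{square}, the ideals $J(\ell;0,b)$ and $J(\ell;0,b-1)$ are generated by their squares $h_j^2$ alone. Squaring \eqref{newton} gives $e_\ell^2J(\ell;0,b-1)\subset J$. Consider the filtration of $\bA_\ell/J$ induced by $\bA_\ell\supset e_\ell\bA_\ell\supset e_\ell^2\bA_\ell$. Its first two steps are quotients of $\bA_{\ell-1}/J(\ell-1;0,b-1)$, and its last step is a quotient of $\bA_\ell/J(\ell;0,b-1)$. By induction they give the words that begin with $1$, $01$ and $00$.
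\end{proof}

\subsection{}
We next introduce generating series and integral forms. For a root vector $x$, define linear maps $F\mapsto x^{(\ell)}[F]$ on $\bA_\ell$ by
\[
x^{(\ell)}[m_\bs]=x(\bs)\Big/\prod_{k\ge0}\#\{i:s_i=k\}!\,.
\]
For a series $f=\sum_sf_st^s$ with indeterminate coefficients,
\[
\exp(x\otimes f)=\sum_{\ell\ge0}x^{(\ell)}[f(t_1)\cdots f(t_\ell)].
\]
The coefficients of $f(t_1)\cdots f(t_\ell)$, as a polynomial in the $f_s$, are the $m_\bs$. We denote the exponentials attached to $x_\alpha,x_{i,j},x_{i,\ov j},x_i$ by $X_\alpha(f),X_{i,j}(f),X_{i,\ov j}(f),X_i(f)$. Products of the maps $x^{(\ell)}$ are extended linearly to tensor products of the rings $\bA_\ell$.

Put $\Lambda_i(u)=\exp(\eps_i^\vee\otimes\log(1-ut))$ and $\Lambda_\alpha(u)=\exp(\alpha^\vee\otimes\log(1-ut))$. Then
\begin{equation}\label{torus}
\Lambda_i(u)X_\alpha(f)\Lambda_i(u)^{-1}=X_\alpha\big((1-ut)^{\alpha(\eps_i^\vee)}f\big).
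\end{equation}

Let $\bU^+$, $\bU^-$ and $\bU^0$ be the subrings of $\bU(\g[t])$ generated by the coefficients of the $X_\alpha(f)$ with $\alpha>0$, of those with $\alpha<0$, and of the $\Lambda_i(u)$, respectively. Let $\bU_{\mathbb Z}$ be the ring they generate. By Garland's PBW theorem \cite{Ga} (see also \cite{BMM}) and \eqref{torus}, the ordered monomials in divided powers of the $x_\alpha\otimes t^s$ span $\bU^\pm$, and $\bU_{\mathbb Z}v=\bU^-\bU^0\bU^+v$ for every weight vector $v$. By Newton's identities, $\eps_i^\vee\otimes t^s\in\bU^0$ for $s>0$.

An \emph{admissible module} is a $\bU_{\mathbb Z}$-subquotient of $L/2L$, where $L$ is a $\bU_{\mathbb Z}$-stable lattice in a finite-dimensional graded $\g[t]$-module. The lattice and the subquotient are required to be graded by weight and by degree. Identities between the series above, such as Chevalley's commutator formula, hold on all admissible modules.

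A homogeneous vector is a \emph{highest weight vector} if it is killed by $\bU^+_+$ and $\bU^0_+$. In the next three lemmas, a module is either admissible or a finite-dimensional graded complex module for $\g[t]$ or $\tg[t]$.

\begin{lemma}\label{garland}
Let $\alpha$ be a simple root, and let $v$ be a vector of weight $\mu$ killed by $\bU^+_+$. Put $m=\mu(\alpha^\vee)$.
\begin{enumerate}
\item The series $\Lambda_\alpha(u)v$ is a polynomial in $u$ of degree at most $m$.
\item If $v$ is a highest weight vector, then $x_{-\alpha}^{(\ell)}[h_j]v=0$ for $j>m-\ell$. If moreover $\alpha$ is long or the module is complex, then $x_{-\alpha}^{(\ell)}[J(\ell;m)]v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is Garland's computation. For a scalar indeterminate $c$, the Gauss decomposition in $SL_2$ gives
\begin{equation}\label{gauss}
X_\alpha(ut)X_{-\alpha}(c)\,v=X_{-\alpha}\Big(\frac{c}{1+cut}\Big)\Lambda_\alpha(-cu)\,v.
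\end{equation}
The left side has degree at most $m$ in $c$, since the weights of the $SL_2$-module generated by $v$ lie between $-m$ and $m$. The coefficient of $c^ju^j$ gives (1). The coefficient of $c^{\ell+j}u^j$ gives the first claim of (2).

It remains to see that the $F$ with $x_{-\alpha}^{(\ell)}[F]v=0$ form an ideal. Over $\mathbb C$, the element $\alpha^\vee\otimes t^s$ multiplies $F$ by $-2$ times a power sum. In an admissible module with $\alpha=\eps_i-\eps_{i+1}$, the series $\Lambda_i(u)$ multiplies $F$ by $H(u)$, by \eqref{torus}. In either case these multipliers generate $\bA_\ell$.
\end{proof}

We order the $\mathfrak h$-weights $\mu$ by comparing the sequences $(\sum_i\mu_i,\mu_1,\dots,\mu_n)$ lexicographically. Positive roots are positive in this order. One homogeneous vector is \emph{higher} than another if it has larger weight, or the same weight and larger degree. A vector given as a monomial applied to a generator is assigned the weight and degree of that expression, even if it vanishes.

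\begin{lemma}\label{filt}
Let $M$ be a module, and let $\bU_1$ be an algebra generated by homogeneous operators of negative weight. Let $v_1,\dots,v_r$ be homogeneous vectors that span $M/(\bU_1)_+M$, listed from highest to lowest. Put $M_j=\sum_{i\le j}\bU_1v_i$. Then $M_r=M$, and $M_{j-1}$ contains every homogeneous vector higher than $v_j$.

Suppose in addition that $\bU_2\supset\bU_1$ is an algebra with $\bU_2v\subset\bU_1\bU^0\bU^+v$ for all weight vectors $v$. Then each $M_j$ is $\bU_2$-stable, and $\bU^+_+v_j$ and $\bU^0_+v_j$ lie in $M_{j-1}$.
\end{lemma}

\begin{proof}
Descending induction on the weight gives $M_r=M$. A homogeneous vector higher than $v_j$ is thus a combination of homogeneous vectors $yv_i$ with $y\in\bU_1$ and $v_i$ higher than $v_j$. These have $i<j$. The remaining claims follow because $\bU^+_+$ raises the weight, while $\bU^0_+$ preserves the weight and raises the degree.
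\end{proof}

Each series $Z(f)=\sum_\ell z^{(\ell)}[\,\cdot\,]$ in the next lemma is the exponential of a root vector. The last one may also be the series $Y_n$ of \S\ref{symp}.

\begin{lemma}\label{abelian}
Let $Z_1,\dots,Z_r$ be commuting series acting on a quotient $M$ of a module. Fix $i<r$. Suppose that, on $M$, the series $X_{i,i+1}$ commutes with $Z_j$ for $j\ne i+1$, and
\[
Z_{i+1}(g)X_{i,i+1}(f)=X_{i,i+1}(f)Z_{i+1}(g)Z_i(cfg)
\]
for a non-zero scalar $c$. Suppose also that $v\in M$ satisfies $x_{i,i+1}^{(\ell)}[J(\ell;m)]v=0$ for all $\ell$. If $F_i\in J(\ell_i;m)$, then
\[
z_1^{(\ell_1)}[F_1]\cdots z_r^{(\ell_r)}[F_r]\,v\ \in\ \sum_{\ell>0}x_{i,i+1}^{(\ell)}[\bA_\ell]\,M.
\]
\end{lemma}

\begin{proof}
Modulo the space on the right,
\[
\prod_{j\ne i}Z_j(g_j)\,X_{i,i+1}(f)\,v\equiv Z_i(cfg_{i+1})\prod_{j\ne i}Z_j(g_j)\,v.
\]
Take the part of degree $\ell_i$ in $f$ and $\ell_i+\ell_{i+1}$ in $g_{i+1}$. Let $\mathbf t$ and $\mathbf t'$ be the variables of $\bA_{\ell_i}$ and $\bA_{\ell_{i+1}}$. We obtain the assertion with $F_i\otimes F_{i+1}$ replaced by $F(\mathbf t)G(\mathbf t,\mathbf t')$, for any $F\in J(\ell_i;m)$ and $G\in\bA_{\ell_i+\ell_{i+1}}$. When $Z_{i+1}=Y_n$, the variables $\mathbf t$ are squared inside $G$. In either case the polynomials $G$ generate $\bA_{\ell_i}\otimes\bA_{\ell_{i+1}}$ as an algebra over $\bA_{\ell_i}$. So the products $FG$ span $J(\ell_i;m)\otimes\bA_{\ell_{i+1}}$.
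\end{proof}

\subsection{}
\emph{Proof of Proposition~\ref{key}(1).}
We work over $\mathbb C$, with $M=W(\lambda)$ and $w=w_\lambda$. By the PBW theorem, $M/\mathfrak n^-[t]M$ is spanned by the vectors $z_1^{(\ell_1)}[F_1]\cdots z_n^{(\ell_n)}[F_n]w$. Such a vector vanishes in this quotient if $F_i\in J(\ell_i;\lambda_i-\lambda_{i+1})$ for some $i$. For $i=n$ this is Lemma~\ref{garland}, and for $i<n$ it follows from Lemmas~\ref{garland} and~\ref{abelian}.

By Lemma~\ref{overlay}, the quotient is therefore spanned by the vectors $z(\bp)w$. List them as $v_1,v_2,\dots$ from highest to lowest, and apply Lemma~\ref{filt} with $\bU_1=\bU(\mathfrak n^-[t])$ and $\bU_2=\bU(\g[t])$. If $v_j$ corresponds to $(\mu,\bp)$, then $M_j/M_{j-1}$ is finite-dimensional and is generated by a highest weight vector of weight $\mu$. Hence it is a quotient of $W(\mu)$.

It remains to show that $(x_n\otimes t^N)v_j\in M_{j-1}$. Here $N=m-\ell$, where $m=\lambda_n+\lambda_{n+1}$ and $\ell=\lambda_n-\mu_n$. Write $\mathbf t$ for the variables of $\bA_\ell$, and let $K$ be the space of $G\in\mathbb C[t]\otimes\bA_\ell$ such that
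\[
(x_n^{(1)}z_n^{(\ell)})[G]\,w\ \in\ \sum_{\ell'<\ell}\bU(\mathbb Cx_n[t])\,z_n^{(\ell')}[\bA_{\ell'}]\,w.
\]
Since $\lambda_{n+1}\ge0$, Lemma~\ref{garland} shows that both $z_n^{(k)}[J(k;m)]$ and $\ov z_n^{(k)}[J(k;m)]$ kill $w$, for every $k$. In particular, $K$ contains $\mathbb C[t]\otimes J(\ell;m)$. The elements $z_n$ and $\ov z_n$ commute, and $\ov z_n=x_n-z_n$. So for $G\in\bA_{\ell+1}$,
\[
\ov z_n^{(\ell+1)}[G]=\sum_{i=0}^{\ell+1}(-1)^{\ell+1-i}\,(x_n^{(i)}z_n^{(\ell+1-i)})[G].
\]
It follows that $K$ also contains $J(\ell+1;m)\subset\bA_{\ell+1}$.

The sum of these two subspaces of $K$ is stable under $\bA_{\ell+1}$. It is also stable under multiplication by $t$, because $t\,h_k(t,\mathbf t)=h_{k+1}(t,\mathbf t)-h_{k+1}(\mathbf t)$. Hence it is an ideal of $\mathbb C[t]\otimes\bA_\ell$. Therefore $K$ contains
\[
h_N(t,\mathbf t)\,m_{\bp_n}(\mathbf t)=t^Nm_{\bp_n}(\mathbf t)+(\text{terms of larger degree in }\mathbf t).
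\]
Thus $(x_n\otimes t^N)z_n(\bp_n)w$ lies in the $\bU(\mathbb Cx_n[t])$-span of vectors higher than $z_n(\bp_n)w$.

Multiply this relation on the left by $\prod_{i<n}z_i(\bp_i)$, and move the currents of $x_n$ to the left. The commutator $[z_i,x_n]$ is a multiple of $x_{i,\ov n}$, which commutes with $x_n$ and with all the $z_k$. Each commutator term is thus an element of $\bU_1$ applied to a vector with fewer factors $z_k$, and such a vector is higher than $v_j$. By Lemma~\ref{filt}, $(x_n\otimes t^N)v_j\in M_{j-1}$. \qed

\subsection{}\label{symp}
From now on we work with admissible modules, so the characteristic is $2$. Call such a module \emph{symplectic} if its weights are integer sequences and all $x_{\pm\eps_i}\otimes t^s$ act as zero.

On a symplectic module the odd divided powers of $x_i\otimes t^s$ vanish. Hence $X_i(f)=Y_i(f^2)$, where for a series $c=\sum_sc_{2s}t^{2s}$ we put
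\[
Y_i(c)=\prod_s\sum_{k\ge0}c_{2s}^k\,(x_i\otimes t^s)^{(2k)}=\sum_\ell y_i^{(\ell)}[c(t_1)\cdots c(t_\ell)].
\]
For $y_i^{(\ell)}$ we regard $\bA_\ell$ as the symmetric polynomials in $t_1^2,\dots,t_\ell^2$. The element $y_i^{(\ell)}[m_\bs]$ is the divided power form of $x_i(\bs)^2$.

Let $M$ be a symplectic module generated by a highest weight vector $v$ of weight $\kappa$. Take the coefficient of $c^{2\ell+2j}u^{2j}$ in \eqref{gauss} for $\alpha=\eps_n$. It shows that $y_n^{(\ell)}[h_j]v=0$ for $j>\kappa_n-\ell$. The series $\Lambda_n(u)$ multiplies the argument of $y_n^{(\ell)}$ by $H(u^2)$. As in Lemma~\ref{garland}, we conclude that
\begin{equation}\label{yrel}
y_n^{(\ell)}[J(\ell;\kappa_n)]\,v=0.
\end{equation}

Let $\mathbf B$ be the algebra generated by the coefficients of the $X_{i,\ov j}$ and $X_i$ with $i,j<n$. By Chevalley's commutator formula modulo $2$, it is normalized by all $X_\alpha$ with $\alpha<0$. So $\ov M=M/\mathbf B_+M$ is a $\bU^-$-module. The same formula gives
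\[
Y_n(c)X_{i,n}(f)=X_{i,n}(f)\,Y_n(c)\,X_{i,\ov n}(fc)\,Y_i(f^2c).
\]
On $\ov M$ the last factor is trivial, and each $X_{j,\ov n}$ commutes with each $X_{i,n}$.

The following lemma is the source of the non-rectangular overlays. In it we abbreviate $x=x_{n-1,n}$, $\ov x=x_{n-1,\ov n}$ and $y=y_n$, with series $X$, $\ov X$ and $Y$.

\begin{lemma}\label{ranktwo}
Let $m=\kappa_{n-1}-\kappa_n$ and $0\le d\le m$. Let $F\in J(\ell;m-d,b)$, and let $G\in\bA_d\otimes\bA_b$ be homogeneous. Then, in $\ov M$, the vector $x^{(\ell)}[F]\,(\ov x^{(d)}y^{(b)})[G]\,v$ is a sum of vectors
\[
x^{(\ell')}[F']\,(\ov x^{(d')}y^{(b')})[G']\,v
\]
in which $(\ov x^{(d')}y^{(b')})[G']v$ is higher than $(\ov x^{(d)}y^{(b)})[G]v$.
\end{lemma}

\begin{proof}
Consider the vectors $(x^{(\ell-i)}\ov x^{(d+i)}y^{(b-i)})[\,\cdot\,]v$ for $i\in\mathbb Z$. They all have the same weight. Those with $i<0$ are of the permitted form; let $\Xi\subset\ov M$ be their span. Let $\phi$ be a linear form on $\ov M$ that vanishes on $\Xi$ and is supported in this weight and in a single degree $D$. In what follows, only the coefficients of $t^s$ with $s\le D$ matter, and we discard the others.

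Let $f=1+f_1t+\cdots$, $g$ and $r$ be series in $t$, and let $c$ be a series in $t^2$, all with indeterminate coefficients. Put $\Delta=fr+gc=\sum_s\Delta_st^s$. On $\ov M$ we have
\begin{equation}\label{theta}
\Theta:=\phi\big(\ov X(r)Y(c)X(g/f)\,v\big)=\phi\big(X(g/f)\ov X(\Delta/f)Y(c)\,v\big).
\end{equation}

\emph{Step 1: $\Theta$ has degree at most $m$ in the coefficients of $f$ and $g$.}
Write $f=\prod_j(1-\zeta_jt)$. The $k$-th term of $X(g/f)v$ is
\[
x^{(k)}\Big[g(t_1)\cdots g(t_k)\prod_jH(\zeta_j)\Big]v.
\]
By Lemma~\ref{garland}, it has degree at most $m-k$ in each $\zeta_j$. Being symmetric in the $\zeta_j$, it has degree at most $m-k$ in the $f_s$. Its degree in the $g_s$ is $k$, and the claim follows.

\emph{Step 2: dividing by $\Delta$.}
Use a further variable $f_0$, the constant term of $f$, to make $\Theta$ homogeneous of degree $m$ in $(f,g)$. Let $\mathfrak d=(\Delta_0,\dots,\Delta_D)$. Since $\phi$ vanishes on $\Xi$, the right side of \eqref{theta} shows that $f_0^k\Theta\in\mathfrak d^d$ for some $k$.

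We claim that $f_0,\Delta_0,\dots,\Delta_D$ is a regular sequence. These elements are homogeneous, so it suffices to find a linear subspace of $\{f_0=0\}$ on which the $\Delta_s$ cut out codimension $D+1$. Take the subspace on which $f$ is odd in $t$ while $g$ and $r$ are even. There the even $\Delta_s$ are the coefficients of $gc$, and the odd $\Delta_s$ are the coefficients of $fr$. These two systems involve disjoint sets of variables. Each says that a product of two series vanishes to a given order. It therefore defines a union of coordinate subspaces, of codimension equal to the number of its equations. This proves the claim.

Consequently $f_0$ is not a zero divisor modulo $\mathfrak d$, nor modulo any power of $\mathfrak d$. Hence
\[
\Theta=\sum_\nu\Delta^\nu\,\Psi_\nu(f,g,r,c),
\]
where $\Delta^\nu$ runs over the monomials of degree $d$ in the $\Delta_s$.

The polynomial $\Theta$ is homogeneous of degrees $m$, $\ell+d$ and $b+d$ in $(f,g)$, $(g,r)$ and $(r,c)$, respectively. Each $\Delta_s$ has degree $1$ in all three. So we may take the $\Psi_\nu$ homogeneous of degrees $m-d$, $\ell$ and $b$. A monomial of $\Psi_\nu$ that has degree $k$ in $r$ then has
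\begin{equation}\label{degs}
\text{degree }m-d-\ell+k\text{ in }f,\qquad\text{degree }b-k\text{ in }c.
\end{equation}

\emph{Step 3: the relations.}
Put $f_0=1$ again, and use $f,g,\Delta,c$ as independent variables, with $r=(\Delta+gc)/f$. Let $\psi(a_1,a_2,a_3)$ be the part of $\phi(X(a_1)\ov X(a_2)Y(a_3)v)$ of degrees $\ell,d,b$ in $a_1,a_2,a_3$. Comparing the terms of degree $d$ in $\Delta$ gives
\[
\psi(g/f,\ \Delta/f,\ c)=\sum_\nu\Delta^\nu\,\Psi_\nu(f,\ g,\ gc/f,\ c).
\]

First substitute $f=1-ut$, and replace $c$ by $f^2c$. This is again a series in $t^2$, since the characteristic is $2$. By \eqref{degs}, the right side has degree at most
\[
(m-d-\ell+k)+k+2(b-k)=m-d+2b-\ell
\]
in $u$. Next substitute instead $f=1-ut^2$, and replace $c$ by $fc$. The right side now has degree at most $m-d+b-\ell$ in $u$.

On the left side, each substitution multiplies the argument in $\bA_\ell\otimes\bA_d\otimes\bA_b$ by a fixed series in $u$. Up to terms of positive degree in $\bA_d\otimes\bA_b$, this series is $\sum_jh_ju^j$ in the first case and $\sum_jh_j^2u^j$ in the second, where $h_j\in\bA_\ell$.

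Since $\phi$ was arbitrary, we have shown the following. For each generator $R$ of $J(\ell;m-d,b)$ there is an element $R'$, of positive degree in $\bA_d\otimes\bA_b$, such that $(x^{(\ell)}\ov x^{(d)}y^{(b)})[\,\cdot\,]v$ maps all multiples of $R+R'$ into $\Xi$. The lemma follows.
\end{proof}

Write $\dot v_{\mathfrak Q}\in\bU^-$ for the divided power form of $v_{\mathfrak Q}$. It is obtained by replacing each $x(\bs)$ by $x^{(\ell)}[m_\bs]$, and each $x_j(\bs)^2$ by $y_j^{(\ell)}[m_\bs]$. It is a non-zero rational multiple of $v_{\mathfrak Q}$.

\begin{proposition}\label{sympspan}
Let $M$ be a symplectic module generated by a highest weight vector $v$ of weight $\kappa$. Then $M$ is spanned by the vectors $\dot v_{\mathfrak Q}v$, where $\mathfrak Q$ runs over the symplectic POPs bounded by $\kappa$.
\end{proposition}

\begin{proof}
We use induction on $n$, allowing $n=1$. That case follows from \eqref{yrel} and Lemma~\ref{overlay}.

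Let $n\ge2$. Let $\bU'$ be the analogue of $\bU^-$ for $\g_{n-1}$, and let $\bU''$ be generated by $\bU'$ and the coefficients of the $X_{i,n}$.

\emph{From $\kappa^n$ to $\eta^n$.}
The space $M/\bU''_+M$ is a quotient of $\ov M$. It is spanned by the coefficients of $\prod_{i<n}X_{i,\ov n}(g_i)\,Y_n(c)\,v$. Apply Lemma~\ref{abelian} to $\ov M$, with $Z_i=X_{i,\ov n}$ for $i<n$ and $Z_n=Y_n$. Together with Lemma~\ref{garland}, \eqref{yrel} and Lemma~\ref{overlay}, it shows that $M/\bU''_+M$ is spanned by the vectors
\[
\prod_{i<n}x_{i,\ov n}^{(\ell_{i,\ov n})}[m_{\bs_{i,\ov n}}]\ \ y_n^{(\ell_{n,\ov n})}[m_{\bs_{n,\ov n}}]\,v,
\]
where $\eta=\eta^n$ and the $\bs_{i,\ov n}$ are as in the definition of a symplectic POP. List these vectors as $v_1,v_2,\dots$ from highest to lowest.

Let $\bU_2$ be generated by the integral form of $\g_{n-1}[t]$ and the coefficients of the $X_\alpha$ for $\alpha=\eps_n\pm\eps_i$ and $\alpha=\eps_n$. These roots span a nilpotent subalgebra normalized by $\g_{n-1}$, and the negative ones among them are the $\eps_n-\eps_i$. Hence $\bU_2$ and $\bU_1=\bU''$ satisfy the hypothesis of Lemma~\ref{filt}. Thus $Q=M_j/M_{j-1}$ is a symplectic module for $\g_{n-1}$. It is generated over $\bU''$ by the image $v'$ of $v_j$, which is a highest weight vector for $\g_{n-1}$ of weight $(\eta_1,\dots,\eta_{n-1})$.

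\emph{From $\eta^n$ to $\kappa^{n-1}$.}
We claim that in $Q$,
\begin{equation}\label{lastrel}
x_{n-1,n}^{(\ell)}\big[J(\ell;\ \eta_{n-1}-\kappa_n,\ \kappa_n-\eta_n)\big]\,v'=0\qquad\text{for all }\ell.
\end{equation}
Apply Lemma~\ref{ranktwo} with $d=\kappa_{n-1}-\eta_{n-1}$ and $b=\kappa_n-\eta_n$. Multiply the resulting relation by the factors of $v_j$ involving $x_{i,\ov n}$ for $i\le n-2$. On $\ov M$ these commute with everything in the relation. By Lemma~\ref{filt}, we get
\[
x_{n-1,n}^{(\ell)}[F]\,v_j\in M_{j-1}+\mathbf B_+M
\]
for every $F$ in the ideal in \eqref{lastrel}.

Now $x_{n-1,n}$ preserves the sum of the coordinates of a weight, whereas $\mathbf B_+$ lowers it. So the component of $\mathbf B_+M$ in the weight concerned is obtained by applying $\mathbf B$ to vectors higher than $v_j$. It therefore lies in $M_{j-1}$, and \eqref{lastrel} follows.

The space $Q/\bU'_+Q$ is spanned by the coefficients of $\prod_{i<n}X_{i,n}(g_i)\,v'$. Apply Lemma~\ref{abelian} to $Q$ with $Z_i=X_{i,n}$, using Lemma~\ref{garland} for $\g_{n-1}$. Together with \eqref{lastrel} and Lemma~\ref{overlay}, it shows that this space is spanned by the vectors
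\[
\prod_{i<n}x_{i,n}^{(\ell_{i,n})}[m_{\bs_{i,n}}]\,v',
\]
where $\kappa^{n-1}$ and the $\bs_{i,n}$ are as in the definition of a symplectic POP.

By Lemma~\ref{filt} for $\g_{n-1}$, the module $Q$ is filtered by symplectic modules generated by the images of these vectors. The images are highest weight vectors of weights $\kappa^{n-1}$. The induction hypothesis completes the proof.
\end{proof}

\subsection{}
\emph{Proof of Proposition~\ref{key}(2).}
The module $W(\lambda,N)$ is defined over $\mathbb Q$, and $L=\bU_{\mathbb Z}w_\lambda=\bU^-w_\lambda$ is a lattice in it. Put $M=L/2L$, and let $w$ be the image of $w_\lambda$. Let $\dot v_\pop$ be $v_\pop$ with $v_{\mathfrak Q}$ replaced by $\dot v_{\mathfrak Q}$. We show that the vectors $\dot v_\pop w$ span $M$. By Nakayama's lemma they then span $L\otimes\mathbb Z_{(2)}$, and hence the $v_\pop w_\lambda$ span $W(\lambda,N)$.

\emph{Step 1: the short root ideal.}
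Consider the operators $x_{\pm\eps_i}\otimes t^s$ on an admissible module. They have square zero. The commutator of short root vectors that are not opposite is zero or twice a root vector, and so acts as zero. For opposite roots we get $2\eps_i^\vee\otimes t^s$. This acts as zero if $s>0$. If $s=0$, it acts as $0$ on integer weights and as $1$ on the others.

Let $\mathfrak s$ be the span of the operators $x_{\pm\eps_i}\otimes t^s$ on $M$ with $s\ge\sigma$. By the above, they commute with each other. Conjugation by $X_\alpha(f)$ or $\Lambda_i(u)$ preserves $\mathfrak s$, since the bracket of a long root vector with a short one is zero or short.

It follows that the spaces $\mathfrak s^pM$ form a finite filtration of $M$ by submodules, and that $\mathfrak s^pM=\bU^-\mathfrak s^pw$. The space $\mathfrak s^pw$ is spanned by products of $p$ distinct operators $x_i\otimes t^s$ applied to $w$. Put $M^p=\mathfrak s^pM/\mathfrak s^{p+1}M$.

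For $d\in\mathbb N^n$ with $\sum_id_i=p$, define a linear map
\[
\pi_d:\bA_{d_1}\otimes\dots\otimes\bA_{d_n}\to M^p,\qquad
\chi_{\br_1}\otimes\dots\otimes\chi_{\br_n}\mapsto x_1\langle\br_1\rangle_\sigma\cdots x_n\langle\br_n\rangle_\sigma\,w.
\]
The images of these maps generate $M^p$ over $\bU^-$. In the $i$-th factor, $\pi_d$ uses the identification of $\bA_{d_i}$ with $\bigwedge^{d_i}(t^\sigma\mathbb F[t])$ given by the bialternant formula. By \eqref{torus}, the action of $\Lambda_i(u)$ therefore corresponds to multiplication by the series $H(u)$ of the $i$-th factor. We denote this series by $H_i(u)$.

Fix $d$, and put $\kappa_i=\lambda_i^\circ-d_i$. Divide $M^p$ by the submodule generated by its weight spaces of weight larger than $\lambda-d$. In this quotient the image of $\pi_d$ is killed by $\bU^+_+$. By Lemma~\ref{garland}(1), the induced map $\ov\pi_d$ kills all multiples of the following elements:
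\begin{itemize}
\item for $i<n$, the coefficient of $u^j$ in $H_i(u)/H_{i+1}(u)$, for $j>\kappa_i-\kappa_{i+1}$;
\item the element $h_j^2$ of the last factor, for $j>\kappa_n$, because $\Lambda_{\eps_n}(u)=\Lambda_n(u)^2$.
\end{itemize}
Moreover, $(x_n\otimes t^s)w=0$ for $s\ge N$. So $\pi_d$ vanishes when the largest part of $\br_n$ exceeds $N-\sigma-d_n$. By Pieri's rule, it thus kills all multiples of the element $h_j$ of the last factor, for $j>N-\sigma-d_n$.

Put $a=2\lambda_n-N$ and $b=N-\lceil\lambda_n\rceil$, so that $a+b=\lambda_n^\circ$ and $a+2b=N-\sigma$. The relations in the last factor generate $J(d_n;a,b)$. For $i<n$, up to terms of positive degree in the factor $i+1$, the relations are the generators of $J(d_i;\lambda_i^\circ-\kappa_{i+1})$.

Filter the tensor product lexicographically by the degrees in the factors $n,n-1,\dots,1$. Lemma~\ref{overlay} then shows that the image of $\ov\pi_d$ is spanned by the vectors
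\begin{equation}\label{fermions}
x_1\langle\br_1\rangle_\sigma\cdots x_n\langle\br_n\rangle_\sigma\,w,
\end{equation}
with $\kappa$ and the $\br_i$ as in the definition of $\PP_B(\lambda,N)$. By descending induction on the weight, these vectors generate $M^p$ over $\bU^-$.

By Lemma~\ref{filt}, $M$ therefore has a filtration whose quotients $Q$ are killed by $\mathfrak s$ and are generated by the images $v$ of the vectors \eqref{fermions}. Each $v$ is a highest weight vector of weight $\lambda-d$.

If $\sigma=0$, then $Q$ is symplectic and $\lambda-d=\kappa$. Proposition~\ref{sympspan} finishes the proof in this case.

\emph{Step 2: the spin factor.}
Let $\sigma=1$. On $Q$ the operators $x_{\pm\eps_i}\otimes1$ satisfy the relations of a split Clifford algebra $\mathbf C$. Let $\Sigma$ be the reduction modulo $2$ of the spin module, on which $\g\otimes t\mathbb C[t]$ acts as zero. It has a highest weight vector $v_\Sigma$ and a basis $u_I=\prod_{i\in I}x_i\,v_\Sigma$, and $\mathbf C=\operatorname{End}\Sigma$.

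The space $Q'=\operatorname{Hom}_{\mathbf C}(\Sigma,Q)$ is the common kernel of all the $x_{\pm\eps_i}\otimes t^s$ on the admissible module $\Sigma^*\otimes Q$. This module has integer weights, so the span of these operators is normalized as in Step 1. Hence $Q'$ is a symplectic submodule, and evaluation is an isomorphism of modules $\Sigma\otimes Q'\cong Q$.

Under this isomorphism $v=v_\Sigma\otimes v'$, where $v'$ is a highest weight vector of weight $\kappa$. The vector $v'$ generates $Q'$, because $v$ generates $Q$. By Proposition~\ref{sympspan}, the vectors $\dot v_{\mathfrak Q}v'$ span $Q'$. Finally,
\[
\dot v_{\mathfrak Q}\prod_{i\in I}x_i\ v=\dot v_{\mathfrak Q}(u_I\otimes v')=u_I\otimes\dot v_{\mathfrak Q}v'+(\text{terms whose second factor has larger weight}).
\]
By descending induction on the weight of the second factor, these vectors span $Q$. Hence the vectors $\dot v_\pop w$ span $M$. \qed

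\end{document}
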